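\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amssymb,amsmath,amsthm,mathtools,bbm}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{rems*}{Remarks}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbbm{1}}

\begin{document}

\title[The mean value of the Erd\H os--Hooley Delta function]{A short proof of a lower bound for the mean value of the Erd\H os--Hooley Delta function}
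\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ford, Koukoulopoulos and Tao proved that $\sum_{n\le x}\Delta(n)\gg_\eps x(\log\log x)^{1+\eta_*-\eps}$, where $\Delta$ is the Erd\H os--Hooley function and $\eta_*\ge 0.35332\dots$ is an exponent governing equal subset sums in a random set. We give a short proof of this theorem. The main step is one application of the Cauchy--Schwarz inequality to square roots of divisor functions, and the only facts about primes that we use are the estimates of Chebyshev and Mertens. The method also recovers their refinement for integers with a prescribed number of prime factors.
\end{abstract}

\maketitle

\section{Introduction}

The concentration of the divisors of a natural number $n$ is measured by the \emph{Erd\H os--Hooley Delta function}
\[
\Delta(n)\coloneqq\max_{u\in\R}\#\{d|n: e^u<d\le e^{u+1}\}.
\]
Write $\Log x\coloneqq\max\{1,\log x\}$ and $\Log_2x\coloneqq\Log(\Log x)$. Hooley \cite{hooley} showed in 1979 that the mean value of $\Delta$ on $[1,x]$ is $O((\Log x)^{4/\pi-1})$, and Hall and Tenenbaum \cite{HT} showed soon afterwards that it is $\gg\Log_2x$. The first upper bound by a power of $\Log_2x$ is due to Koukoulopoulos and Tao \cite{KT}. La Bret\`eche and Tenenbaum \cite{BT-mean} sharpened it to
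\[
\sum_{n\le x}\Delta(n)\ll x(\Log_2x)^{5/2}.
\]
The lower bound was improved by Ford, Koukoulopoulos and Tao \cite{FKT}. Their exponent comes from the following combinatorial problem of Ford, Green and Koukoulopoulos \cite{FGK}.

\begin{definition}\label{def:eta}
For a finite set $A\subset\N$, let $m(A)$ be the greatest number of distinct subsets of $A$ that have a common sum. Let $\A\subset\N$ be the random set containing each $a$ with probability $1/a$, independently. For $k\ge2$, let $\beta_k$ be the supremum of those $c<1$ for which
\[
\P\big(m(\A\cap[T^c,T])\ge k\big)\to1\qquad(T\to\infty),
\]
and put
\[
\eta_*\coloneqq\liminf_{k\to\infty}\frac{\log k}{\log(1/\beta_k)}.
\]
\end{definition}

It is proved in \cite{FGK} that $\eta_*\ge\eta$ for an explicit constant $\eta=0.35332\dots$, and that almost all $n$ satisfy $\Delta(n)\ge(\Log_2n)^{\eta_*-o(1)}$. The upper bound for the normal order in \cite{BT-two} then gives $\eta_*\le0.6102\dots$. See \cite{HZ,MS} for recent work on the thresholds $\beta_k$.

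The aim of this note is to give a simpler proof of the main theorem of \cite{FKT}.

\begin{theorem}[Ford--Koukoulopoulos--Tao]\label{main}
If $\eps>0$ and $x\ge1$, then
\[
\sum_{n\le x}\Delta(n)\gg_\eps x(\Log_2x)^{1+\eta_*-\eps}\ge x(\Log_2x)^{1+\eta-\eps}.
\]
\end{theorem}

Let us describe the argument informally. Let $n_{<y}$ be the part of a random squarefree integer $n$ made of primes below $y$, and let $X_y=\tau(n_{<y})/\log y$, where $\tau$ is the divisor function. The mean of $X_y$ is of order $1$. As in \cite{FKT}, the pigeonhole principle gives
\[
\Delta(n)\gg(\Log_2y)^{\eta_*-\eps}X_y
\]
outside an exceptional event depending on $y$. There are about $\Log_2x$ scales $y=\exp(e^j)$ below $x$, and the difficulty is to show that their contributions to the mean add up.

The ordinary second moment is too large for this purpose, since $X_y^2$ has mean of order $\log y$. We use instead the \emph{square roots} $\sqrt{X_y}$, which are almost orthogonal: an Euler product shows that
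\[
\E\sqrt{X_yX_z}\asymp\Big(\frac{\log y}{\log z}\Big)^{3/2-\sqrt2}\qquad(2\le y\le z),
\]
and $\sqrt2<3/2$. By Cauchy--Schwarz, the maximum of the $X_y$ over our scales is then comparable in mean to their sum. Moreover, this remains true if each $X_y$ is replaced by any smaller non-negative variable that retains a fixed proportion of its mean. We may therefore discard the exceptional events without proving that they are rare.

\begin{rems*}
(a) In \cite{FKT}, the scales are combined by fixing the number of prime factors of both $n$ and $n_{<y}$, proving a local large deviation estimate for these counts, and applying the second moment method to the resulting events. The exceptional events are then removed by a union bound over $y$, which calls for quantitative tail estimates, including Bennett's inequality. Proposition \ref{prop:many} below makes all of these steps unnecessary. We also dispense with the Prime Number Theorem, by using a shorter range of primes above $y$.

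(b) The random model, the passage to it in Section \ref{sec:notation}, and the rounding and pigeonholing in Section \ref{sec:one} are adapted from \cite{FKT}. The tensor power trick in Section \ref{sec:one} is due to Maier and Tenenbaum \cite{MT}; see also \cite[Lemma 2.1]{FGK}. We include proofs of all these steps. The Cauchy--Schwarz argument in Section \ref{sec:many} is a weighted form of the Chung--Erd\H os inequality \cite{CE}, and $\E\sqrt{X_yX_z}$ is, up to normalization, the Hellinger integral of two product measures, as in the work of Kakutani \cite{kakutani}. What is new here is their use in this problem.

(c) A remark in \cite{FKT} attributes a lower bound with exponent $3/2$ to a preprint version of \cite{BT-mean}. The published version states only the upper bound as its mean value theorem, and the later paper \cite{BT-moments} of the same authors lists the lower bound of \cite{FKT} as the best known. We know of no earlier proof of Theorem \ref{main} besides the one in \cite{FKT}.
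\end{rems*}

\section{Notation and basic estimates}\label{sec:notation}

The symbols $O$, $\ll$, $\gg$ and $\asymp$ have their usual meanings, and implied constants may depend on any parameters declared to be fixed. The letter $p$ denotes a prime, $\omega(n)$ is the number of distinct prime factors of $n$, and $\one\{E\}$ is the indicator of $E$. We shall use Chebyshev's bound $\pi(x)\asymp x/\log x$ and Mertens' estimates
\[
\sum_{p<y}\frac{\log p}{p}=\log y+O(1),\qquad
\sum_{y\le p<z}\frac1p=\log\frac{\log z}{\log y}+O\Big(\frac1{\log y}\Big)\qquad(2\le y\le z).
\]

Let $(n_p)_p$ be independent random variables with $\P(n_p=p)=\frac1{p+1}$ and $\P(n_p=1)=\frac p{p+1}$, and put
\[
n_{[y,z)}\coloneqq\prod_{y\le p<z}n_p,\qquad n_{<y}\coloneqq n_{[2,y)}.
\]
For $0\le t\le2$ and $2\le y\le z$, Mertens' second estimate gives
\begin{equation}\label{euler}
\E\big[t^{\omega(n_{[y,z)})}\big]=\prod_{y\le p<z}\Big(1+\frac{t-1}{p+1}\Big)=\Big(\frac{\log z}{\log y}\Big)^{t-1}e^{O(1/\log y)}.
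\end{equation}
When $t=0$, the left side means $\P(n_{[y,z)}=1)$. We need only the cases $t=0,\sqrt2,2$.

The following lemma applies to both $f=\tau$ and $f=\Delta$, because every divisor of $pn$ is of the form $d$ or $pd$ with $d|n$.

\begin{lemma}\label{lem:trunc}
Suppose that $f\colon\N\to[0,\infty)$ satisfies $f(pn)\le2f(n)$ whenever $p\nmid n$. If $y$ is sufficiently large, then
\[
\E\big[f(n_{<y})\one\{n_{<y}\le y^5\}\big]\ge\tfrac12\E\big[f(n_{<y})\big].
\]
\end{lemma}

\begin{proof}
Write $n=n_{<y}$. For $p<y$ we have
\[
\E\big[f(n)\one\{p|n\}\big]=\frac1p\,\E\big[f(pn)\one\{p\nmid n\}\big]\le\frac2p\,\E[f(n)].
\]
Multiplying by $\log p$ and summing, we get $\E[f(n)\log n]\le\frac52(\log y)\E[f(n)]$ for large $y$. Hence the event $\log n>5\log y$ carries at most half of $\E[f(n)]$.
\end{proof}

\begin{proposition}\label{prop:transfer}
For sufficiently large $x$, we have $\sum_{n\le x^{11}}\Delta(n)\gg x^{11}\,\E[\Delta(n_{<x})]$.
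\end{proposition}

\begin{proof}
The products $sp$ with $s\le x^5<p\le x^{11}/s$ are distinct, and $\Delta(sp)\ge\Delta(s)$. Also, $\P(n_{<x}=s)\le\P(n_{<x}=1)/s\ll1/(s\log x)$ by \eqref{euler}. Chebyshev's bound therefore yields
\[
\sum_{n\le x^{11}}\Delta(n)\gg x^{11}\sum_{s\le x^5}\frac{\Delta(s)}{s\log x}\gg x^{11}\,\E\big[\Delta(n_{<x})\one\{n_{<x}\le x^5\}\big],
\]
and we finish by applying Lemma \ref{lem:trunc} with $f=\Delta$.
\end{proof}

Theorem \ref{main} is trivial for bounded $x$. By Proposition \ref{prop:transfer}, it remains to show that
\begin{equation}\label{goal}
\E\big[\Delta(n_{<x})\big]\gg(\Log_2x)^{1+\kappa}
\end{equation}
for each fixed $\kappa\in(0,\eta_*)$ and all large $x$. We do this in Sections \ref{sec:reduction}--\ref{sec:one}.

In \cite{FKT}, the bound \eqref{goal} is obtained by summing the following estimate over $r$. We do not need it for Theorem \ref{main}, but we show in Section \ref{sec:local} that our method gives it as well.

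\begin{theorem}[Ford--Koukoulopoulos--Tao]\label{local}
Fix $\eps>0$ and let $x$ be sufficiently large. Uniformly for integers $r$ with $(1+\eps)\Log_2x\le r\le(2-\eps)\Log_2x$, we have
\[
\E\big[\Delta(n_{<x})\one\{\omega(n_{<x})=r\}\big]\gg(\Log_2x)^{\eta_*-\eps}.
\]
\end{theorem}

\section{Main reduction}\label{sec:reduction}

For $y\ge2$, set
\[
X_y\coloneqq\frac{\tau(n_{<y})}{\log y}=\frac{2^{\omega(n_{<y})}}{\log y},
\]
so that $\E[X_y]\asymp1$ by \eqref{euler}. We deduce \eqref{goal} from two propositions. The first adds up the contributions of different scales, and the second supplies the contribution of one scale.

\begin{proposition}\label{prop:many}
Let $\CY$ be a finite non-empty subset of $\{\exp(e^j):j\in\N\}$, and let $b>0$. For each $y\in\CY$, let $Z_y$ be a random variable with $0\le Z_y\le X_y$ and $\E[Z_y]\ge b$. Then
\[
\E\Big[\max_{y\in\CY}Z_y\Big]\gg b^2|\CY|.
\]
\end{proposition}

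\begin{proposition}\label{prop:one}
Fix $\kappa\in(0,\eta_*)$ and $\delta\in(0,1)$. Let $y$ be sufficiently large, and suppose that $\log x\ge(\log y)^{1+\delta}$. Then there is a random variable $Z_y$, determined by $n_{<x}$, such that
\[
0\le Z_y\le X_y,\qquad \E[Z_y]\gg1,\qquad \Delta(n_{<x})\ge\tfrac18(\Log_2y)^\kappa Z_y.
\]
\end{proposition}

To obtain \eqref{goal}, put $L=\Log_2x$ and $\CY=\{\exp(e^j):j\in\N,\ L/3\le j\le2L/3\}$. Proposition \ref{prop:one} applies to every $y\in\CY$ with $\delta=1/2$. Proposition \ref{prop:many} then gives
\[
\E\big[\Delta(n_{<x})\big]\gg L^\kappa\,\E\Big[\max_{y\in\CY}Z_y\Big]\gg L^\kappa|\CY|\gg L^{1+\kappa},
\]
as required.

\section{Proof of Proposition \ref{prop:many}}\label{sec:many}

Let $y=\exp(e^i)$ and $z=\exp(e^j)$ with $i\le j$. By independence and \eqref{euler},
\[
\E\sqrt{X_yX_z}
=\frac{\E\big[2^{\omega(n_{<y})}\big]\,\E\big[(\sqrt2)^{\omega(n_{[y,z)})}\big]}{\sqrt{\log y\log z}}
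\asymp\Big(\frac{\log z}{\log y}\Big)^{\sqrt2-3/2}=e^{-(3/2-\sqrt2)(j-i)}.
\]
Since $\sqrt2<3/2$, the sum of these quantities over all $y,z\in\CY$ is $O(|\CY|)$.

Now let $M=\max_{y\in\CY}Z_y$. As $Z_y$ is at most $M$ and at most $X_y$, we have $Z_y\le\sqrt{MX_y}$. The Cauchy--Schwarz inequality gives
\[
b^2|\CY|^2\le\bigg(\E\Big[\sqrt M\sum_{y\in\CY}\sqrt{X_y}\Big]\bigg)^2
\le\E[M]\sum_{y,z\in\CY}\E\sqrt{X_yX_z}\ll|\CY|\,\E[M],
\]
which proves the proposition. \qed

\section{Proof of Proposition \ref{prop:one}}\label{sec:one}

In this section, $o(\cdot)$ refers to the limit $y\to\infty$. Put
\[
w\coloneqq\Log_2y,\qquad h\coloneqq\frac{\log y}{w^2},\qquad D\coloneqq(\log y)^\delta,\qquad I\coloneqq[w^2+2,D].
\]
Let $A$ be the random set of integers $a\in I$ for which $n_{<x}$ has a prime factor $p_a$ with
\begin{equation}\label{bins}
(a-2)h\le\log p_a<(a-1)h.
\end{equation}
These ranges of primes are disjoint and lie in $[y,x)$. Thus the events $a\in A$ are mutually independent, and $A$ is independent of $n_{<y}$. By \eqref{euler} with $t=0$, each integer $a\in I$ satisfies
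\begin{equation}\label{density}
\P(a\in A)=1-\frac{a-2}{a-1}\,e^{O(1/(ah))}=\frac1{a-1}+O\Big(\frac1{ah}\Big)\ge\frac1a,
\end{equation}
where the last step uses $a\le D=o(h)$. In particular, we can couple $A$ with $\A$ so that $\A\cap I\subset A$.

We claim that the event
\[
F\coloneqq\big\{|A|\le w^2\ \text{ and }\ m(A)\ge w^\kappa\big\}
\]
has probability at least $1/2$. By \eqref{density} we have $\E|A|\ll\log D\le w$, so the first condition fails with probability $O(1/w)$.

For the second condition, note that $\beta_k>k^{-1/\kappa}$ for some $k\ge2$, because $\kappa<\eta_*$. Fix such a $k$. By Definition \ref{def:eta}, we may also fix $c\in(k^{-1/\kappa},1)$ with
\begin{equation}\label{block}
\P\big(m(\A\cap(T^c,T])\ge k\big)\to1\qquad(T\to\infty);
\end{equation}
here the left endpoint has been excluded by decreasing $c$ slightly. Put $\gamma=\log k/\log(1/c)$, so that $\gamma>\kappa$. Let $\ell$ be the largest integer with $D^{c^\ell}\ge w^2+2$. Since $\log D=\delta w$, we have $c^{-\ell}\asymp w/\log w$, and hence $k^\ell=c^{-\gamma\ell}=w^{\gamma+o(1)}$.

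The intervals $J_i=(D^{c^{i+1}},D^{c^i}]$ with $0\le i<\ell$ are disjoint subsets of $I$. Call $J_i$ \emph{bad} if $m(A\cap J_i)<k$. By \eqref{block} and the coupling, this has probability $o(1)$, uniformly in $i$ because $D^{c^i}\ge w^2$. By Markov's inequality, with probability at least $3/4$ the number of bad intervals is at most four times its mean, and so is $o(\ell)$. In each remaining interval we have $k$ subsets of $A$ with equal sums. Choosing one from each interval and taking the union, we find that
\[
m(A)\ge k^{\ell-o(\ell)}=w^{\gamma+o(1)}\ge w^\kappa.
\]
This proves the claim.

Now define
\[
Z_y\coloneqq X_y\,\one\{n_{<y}\le y^5\}\,\one\{F\}.
\]
Since $F$ is independent of $n_{<y}$, Lemma \ref{lem:trunc} with $f=\tau$ gives $\E[Z_y]\ge\frac14\E[X_y]\gg1$.

It remains to bound $\Delta(n_{<x})$ from below when $Z_y\ne0$. Take $m(A)$ distinct sets $B\subset A$ with a common sum $s$, and fix a prime $p_a|n_{<x}$ as in \eqref{bins} for each $a\in A$. As $B$ runs over these sets and $d$ over the divisors of $n_{<y}$, the numbers $d\prod_{a\in B}p_a$ are $m(A)\tau(n_{<y})$ distinct divisors of $n_{<x}$. Since $h|B|\le hw^2=\log y$ and $d\le y^5$, their logarithms all lie in
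\[
[hs-2\log y,\ hs+5\log y].
\]
This interval is covered by at most $8\log y$ intervals of the form $(u,u+1]$. Therefore
\[
\Delta(n_{<x})\ge\frac{m(A)\tau(n_{<y})}{8\log y}\ge\tfrac18w^\kappa Z_y.
\]
This completes the proof of Proposition \ref{prop:one}, and with it that of Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{local}}\label{sec:local}

We repeat the argument of Section \ref{sec:reduction}, keeping the largest primes in reserve to adjust the number of prime factors. Decreasing $\eps$ strengthens the theorem, so we may assume that $\eps<1/3<\eta_*$. Put $\kappa=\eta_*-\eps$ and $L=\Log_2x$, define $v$ by $\Log_2v=(1-\eps^2)L$, and let
\[
\CY=\big\{\exp(e^j):j\in\N,\ r-L-\sqrt L\le j\le r-L\big\}.
\]
Every $y\in\CY$ satisfies $\eps L/2\le\Log_2y\le(1-\eps)L$. We may thus take $Z_y$ from Proposition \ref{prop:one}, with $\delta=\eps$ and with $v$ in place of $x$.

Let $N=r-\omega(n_{<v})$ and $y\in\CY$. Under the probability measure with density $X_y/\E[X_y]$, the variables $n_p$ are still independent, and $n_p=p$ has probability $2/(p+2)$ for $p<y$ and $1/(p+1)$ for $p\ge y$. Under this measure, $N$ has variance $O(L)$ and mean
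\[
r-\Log_2y-\Log_2v+O(1)=\eps^2L+O(\sqrt L).
\]
Hence $\E[Z_y(N-\eps^2L)^2]\le\E[X_y(N-\eps^2L)^2]\ll L$. Let $H$ be the event $|N-\eps^2L|\le C\sqrt L$. Its complement contributes $O(C^{-2})$ to $\E[Z_y]$, so we can fix $C$ large enough that $\E[Z_y\one\{H\}]\gg1$ for all $y\in\CY$. Applying Proposition \ref{prop:many} to the variables $Z_y\one\{H\}$, we obtain
\begin{equation}\label{window}
\E\big[\Delta(n_{<v})\one\{H\}\big]\gg L^\kappa|\CY|\gg L^{\kappa+1/2}.
\end{equation}

Le Cam's inequality \cite{lecam} states that if $S$ is a sum of independent Bernoulli variables with means $q_i$, and $\lambda=\sum_iq_i$, then
\[
\sum_{s\ge0}\Big|\P(S=s)-\frac{e^{-\lambda}\lambda^s}{s!}\Big|\le2\sum_iq_i^2.
\]
For $S=\omega(n_{[v,x)})$ we have $\lambda=\eps^2L+O(1)$ and $\sum_iq_i^2\ll1/v$. For $s\ge1$, Stirling's formula gives $e^{-\lambda}\lambda^s/s!\gg s^{-1/2}e^{-(s-\lambda)^2/\lambda}$. It follows that $\P(S=s)\gg L^{-1/2}$ for every integer $s$ with $|s-\eps^2L|\le C\sqrt L$. Since $S$ is independent of $n_{<v}$, we conclude from \eqref{window} that
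\[
\E\big[\Delta(n_{<x})\one\{\omega(n_{<x})=r\}\big]
\ge\E\big[\Delta(n_{<v})\one\{H\}\one\{S=N\}\big]\gg L^\kappa,
\]
which is the desired bound. \qed

\end{document}
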